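\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Correlation Decay for\\ Maximum Weight Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam and Sen proved that the maximum weight matching with i.i.d.\ exponential edge weights has exponentially decaying correlations on locally tree-like graphs of bounded degree. We give a short proof of their theorem, including its explicit bound. The proof compares the largest and smallest cavity values up to a shift, and contracts that shift using the concavity of the weight distribution function. It therefore applies to every weight law with a nonincreasing density and finite mean. We also recover their polynomial bound for graphs of maximum degree three and improve it to an exponential one.
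\end{abstract}

\section{Introduction}

Let $G=(V(G),E(G))$ be a locally finite graph whose edges carry i.i.d.\ nonnegative weights $(w_e)$ with a continuous distribution function $F$. A matching is a set of pairwise disjoint edges, and its weight is the sum of their weights. Almost surely, each finite subgraph $H$ has exactly one maximum weight matching (MWM). We denote it by $\M_H$ and its weight by $\W_H$.

We want to know how much the status of one edge in the MWM depends on distant parts of the graph. For an edge $e=(uv)$ and $r\ge1$, let $\bB_e^r(G)$ be the subgraph induced by the vertices within distance $r$ of $\{u,v\}$. Its boundary $\partial\bB_e^r(G)$ consists of its vertices that have a neighbor outside it. We use the symbol $\setminus$ for the deletion of vertices or edges. Following Lam and Sen \cite{LS}, put
\[
\varrho_r(G,e):=\E\sup_{A\subseteq\partial\bB_e^r(G)}
\big|\mathbf 1_{\{e\in\M_{\bB_e^r(G)}\}}-\mathbf 1_{\{e\in\M_{\bB_e^r(G)\setminus A}\}}\big|.
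\]
This is the probability that some deletion of boundary vertices, chosen after seeing the weights, changes the status of $e$. Lam and Sen ask whether $\varrho_r\to0$ uniformly over graphs of bounded degree \cite[Question~1.2]{LS}. Their main theorem gives an exponential rate when the ball is a tree and the weights are exponential. The purpose of this paper is to prove that theorem more simply.

\subsection{Main results}

For $D\ge2$ and independent $w_0,\dots,w_D$ with law $F$, define
\[
\kappa:=\prob\big(w_0>w_1+\max(w_2,\dots,w_D)\big).
\]

\begin{thm}\label{thm:tree}
Assume that $F$ is concave on $[0,\infty)$ and has finite mean $\mu$. If $G$ has maximum degree at most $D$, $r\ge3$, and $\bB_e^r(G)$ is a tree, then
\begin{equation}\label{eq:main}
\varrho_r(G,e)\le F\big(2D\mu\,(1-\kappa^{D-1})^{r-2}\big).
\end{equation}
In particular, for exponential weights of mean $1$,
\begin{equation}\label{eq:LS}
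\varrho_r(G,e)\le 2D\big(1-(2D)^{-D}\big)^{r-2}.
\end{equation}
\end{thm}

Inequality \eqref{eq:LS} is \cite[Theorem~1.3]{LS}; in the omitted case $D=1$ the boundary is empty and $\varrho_r=0$. Concavity of $F$ means that the weights have a nonincreasing density, as the uniform law on $[0,1]$ does. For all such laws $\kappa\ge 1/(D(D+1))$, by Remark~\ref{rem:kappa}. Going beyond exponential weights is mentioned as an open problem in \cite{LS}.

For exponential weights on regular and Poisson Galton--Watson trees, correlation decay goes back to Gamarnik, Nowicki and Swirszcz \cite{GNS}. Kang and Liu \cite{KL}, following work of Enriquez, Liu, M\'enard and Perchet \cite{ELMP}, proved it for a broad class of continuous laws on unimodular Galton--Watson trees. Their result is qualitative and does not cover arbitrary deterministic trees. The only earlier proof of \eqref{eq:LS} that we know is the original one, which is also the input to the recent central limit theorem of Jing, Lam and Sen \cite{JLS}.

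Lam and Sen have a second decay theorem, which allows cycles but requires degrees at most three. The same preliminaries give it in a stronger form.

\begin{thm}\label{thm:three}
Assume that $G$ has maximum degree at most $3$ and that the weights are exponential of mean $1$. For all $e\in E(G)$, $r\ge1$ and $\eps\in(0,1)$,
\[
\varrho_r(G,e)\le 2(1-\eps)^r+6\eps
\qquad\text{and}\qquad
\varrho_r(G,e)\le 2\,(119/120)^{\lfloor r/3\rfloor}.
\]
\end{thm}

The first bound implies \cite[Theorem~1.4]{LS}, whose rate is $O(\log r/r)$, and our proof of it is a condensed version of theirs. The second bound needs one further observation and appears to be new.

\subsection{A sketch of the proof}

The status of an edge is determined by its weight and the \emph{bonuses} at its endpoints. On a rooted tree, the bonuses satisfy $\B_x=\max_y(w_{xy}-\B_y)_+$, where $y$ runs over the children of $x$.

In \cite{LS}, memorylessness turns this into a recursion for real numbers, which is then written in logarithmic coordinates. The gradient of that recursion is bounded by means of a derivative formula, an inequality for Bernoulli sums and a correlation inequality. The bounds are then combined along the tree by the chain rule and the mean value theorem.

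We avoid these steps by working with the bonuses themselves. Let $\B_x^+$ and $\B_x^-$ be the largest and smallest bonus over all boundary conditions. We ask what constant $\eps$ must be added to $\B_x^-$ to make it as large as $\B_x^+$, in a distributional sense. A common shift passes through a maximum unchanged, however many terms there are, so $\eps$ does not grow from children to parent. With probability at least some $c>0$, every term that could feel the boundary is cut off by the positive part, and then no shift is needed. Concavity of $F$ lets us replace the two shifts $\eps$ and $0$ by their average $(1-c)\eps$. This is the contraction.

Comparing cavity distributions with their translates is an idea used by Salez and Shah \cite{SS} for the random assignment problem; see also \cite{Salez}. Bounding the recursion from both sides by extreme boundary conditions is standard \cite{GNS,Wastlund}. The cut-off event, and the lower bound on its probability in the exponential case, also occur in the gradient estimate of \cite{LS}. Our contribution is the averaging step, which turns a comparison of translates into a uniform contraction on any tree of bounded degree.

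\subsection{Organization of the paper}

Section~\ref{sec:prelim} bounds $\varrho_r$ in terms of the extreme bonuses. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:tree}. Section~\ref{sec:three} proves Theorem~\ref{thm:three} and is not needed for Theorem~\ref{thm:tree}. No result from the cited papers is assumed.

\section{Preliminaries}\label{sec:prelim}

Fix $e=(uv)$ and $r\ge1$, and write $T=\bB_e^r(G)$. In this section $T$ may have cycles. The \emph{depth} $|x|$ of a vertex is its distance from $\{u,v\}$ in $G$, so every vertex of $\partial T$ has depth $r$. A maximum over the empty set is $0$.

\subsection{The cavity recursion and its extreme values}

Let $H$ be a subgraph of $T$, let $x\in V(H)$, and let $A\subseteq\partial T$. The bonus of $x$, a notion due to Aldous and Steele \cite{AS}, is
\[
\B^A(x,H):=\W_{H\setminus A}-\W_{H\setminus(A\cup\{x\})}\quad\text{if }x\notin A,
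\qquad \B^A(x,H):=\infty\quad\text{if }x\in A.
\]
It is nonnegative and depends only on the component of $x$ in $H$. A matching either leaves $x$ uncovered or joins it to one neighbor. Hence, for $x\notin A$,
\begin{equation}\label{eq:rec}
\B^A(x,H)=\max_{y}\big(w_{xy}-\B^A(y,H\setminus x)\big)_+\le\max_y w_{xy},
\end{equation}
where $y$ runs over the neighbors of $x$ in $H$. Put $\B^+:=\max_A\B^A$ and $\B^-:=\min_A\B^A$. If $|x|<r$, then \eqref{eq:rec} holds for every $A$, and so
\begin{equation}\label{eq:sandwich}
\max_y\big(w_{xy}-\B^+(y,H\setminus x)\big)_+
\le\B^-(x,H)\le\B^+(x,H)\le
\max_y\big(w_{xy}-\B^-(y,H\setminus x)\big)_+ .
\end{equation}

\subsection{Deciding whether an edge is in the MWM}

We use the same criterion as \cite[Section~2.4]{LS}. In $T\setminus A$, the best matching containing $e$ has weight $w_e+\W_{T\setminus(A\cup\{u,v\})}$, and the best one avoiding $e$ has weight $\W_{(T\setminus e)\setminus A}$. Subtracting $\W_{T\setminus(A\cup\{u\})}$ from both shows that, almost surely,
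\[
e\in\M_{T\setminus A}\iff w_e>\B^A(u,T\setminus e)+\B^A(v,T\setminus u).
\]
Let $S^\pm:=\B^\pm(u,T\setminus e)+\B^\pm(v,T\setminus u)$. The status of $e$ can vary with $A$ only if $S^-<w_e\le S^+$. Since $w_e$ is independent of $(S^-,S^+)$,
\begin{equation}\label{eq:rho}
\varrho_r(G,e)\le\E F(S^+)-\E F(S^-).
\end{equation}

\section{Correlation decay}

\subsection{Contraction on a tree}\label{sec:tree}

Assume the hypotheses of Theorem~\ref{thm:tree}. Root the two components of $T\setminus e$ at $u$ and $v$, so that every vertex has at most $D-1$ children. Let $T_x$ be the subtree formed by $x$ and its descendants, and write $\B_x^\pm:=\B^\pm(x,T_x)$. Then $S^\pm=\B_u^\pm+\B_v^\pm$. In \eqref{eq:sandwich} with $H=T_x$, the maxima run over the children $y$ of $x$, and $\B^\pm(y,T_x\setminus x)=\B_y^\pm$. The weights $w_{xy}$ and the pairs $(\B_y^-,\B_y^+)$ appearing there are all independent, because they involve disjoint sets of edges.

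\begin{df}
Let $\eps\ge0$. A vertex $x$ with $|x|<r$ is \emph{$\eps$-stable} if
\[
\E F(t+\B_x^+)\le\E F(t+\eps+\B_x^-)\qquad\text{for all }t\ge0.
\]
\end{df}

Put $c:=\kappa^{D-1}$. The theorem follows by iterating the next lemma.

\begin{lem}\label{lem:contract}
If $|x|\le r-3$ and every child of $x$ is $\eps$-stable, then $x$ is $(1-c)\eps$-stable.
\end{lem}

\begin{proof}
A childless child $y$ of $x$ has $\B_y^\pm=0$. Let $L$ be the largest weight of an edge from $x$ to such a child, and let $\mathcal C$ be the set of the other children. Define
\[
X:=\max_{y\in\mathcal C}\,(w_{xy}-\B_y^-)_+,\qquad Y:=\max(L,X-\eps).
\]
Note that $L$ and $X$ are independent.

\smallskip
\noindent\textbf{Step 1: $Y$ is stochastically smaller than $\B_x^-$.}
For $s\ge0$, the lower bound in \eqref{eq:sandwich} and the stability of the children give
\[
\prob(\B_x^-\le s)\le\prob(L\le s)\prod_{y\in\mathcal C}\E F(s+\B_y^+)
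\le\prob(L\le s)\prod_{y\in\mathcal C}\E F(s+\eps+\B_y^-)=\prob(Y\le s).
\]

\noindent\textbf{Step 2: $\prob(X=0)\ge c$.}
Each $y\in\mathcal C$ has a child $z$, and $|z|<r$. By \eqref{eq:sandwich},
\[
\B_y^-\ge w_{yz}-\B_z^+\ge w_{yz}-\max_{z'}w_{zz'},
\]
where $z'$ runs over the at most $D-1$ children of $z$. Thus $\prob(w_{xy}\le\B_y^-)\ge\kappa$, and we multiply over $y\in\mathcal C$.

\smallskip
\noindent\textbf{Step 3: averaging the shift.}
Fix $t\ge0$, and put $\phi(s):=F(t+s)$ and $g(s):=\phi(s+\eps)-\phi(s)$ for $s\ge0$. Since $\phi$ is nondecreasing and concave, $g$ is nonnegative and nonincreasing. The upper bound in \eqref{eq:sandwich} says that $\B_x^+\le\max(L,X)$. This is always at most $Y+\eps$, and it equals $L=Y$ when $X=0$. Therefore
\[
\phi(\B_x^+)\le\phi(Y+\eps)-g(L)\mathbf 1_{\{X=0\}}.
\]
The subtracted term has mean $\prob(X=0)\,\E g(L)\ge c\,\E g(Y)$, by Step~2 and because $L\le Y$. Using concavity and then Step~1, we conclude that
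\[
\E\phi(\B_x^+)\le\E\big[(1-c)\phi(Y+\eps)+c\,\phi(Y)\big]
\le\E\phi\big(Y+(1-c)\eps\big)\le\E\phi\big(\B_x^-+(1-c)\eps\big).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:tree}}

If $|x|<r$, then $\E\B_x^+\le D\mu$ by \eqref{eq:rec}. Jensen's inequality gives $\E F(t+\B_x^+)\le F(t+D\mu)$, so $x$ is $D\mu$-stable. Applying Lemma~\ref{lem:contract} at depths $r-3,r-4,\dots,0$ shows that $u$ and $v$ are $\eps$-stable with
\[
\eps=D\mu(1-c)^{r-2}.
\]
The bonuses at $u$ are independent of those at $v$, so we may use stability at each endpoint while conditioning on the other:
\[
\E F(\B_u^++\B_v^+)\le\E F(\B_u^-+\eps+\B_v^+)\le\E F(\B_u^-+\B_v^-+2\eps).
\]
By \eqref{eq:rho}, concavity and $F(0)=0$,
\[
\varrho_r(G,e)\le\E\big[F(S^-+2\eps)-F(S^-)\big]\le F(2\eps),
\]
which is \eqref{eq:main}. For exponential weights of mean $1$ we have $F(s)\le s$ and
\[
\kappa=\prob(w_0>w_1)\,\prob\big(w_0>\max(w_2,\dots,w_D)\big)=\frac1{2D},
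\]
so \eqref{eq:LS} follows. \qed

\begin{rem}\label{rem:kappa}
A concave $F$ with $F(0)=0$ is subadditive, and the variables $U_i=F(w_i)$ are uniform on $[0,1]$. Hence $\kappa\ge\prob\big(U_0>U_1+\max(U_2,\dots,U_D)\big)=1/(D(D+1))$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Now $T$ may have cycles, its degrees are at most $3$, and the weights are exponential. We may assume $\eps\le1/2$, as the first bound is otherwise trivial. Let
\[
\Delta(x,H):=e^{-\B^-(x,H)}-e^{-\B^+(x,H)}\in[0,1].
\]
For $0\le k\le r$, let $m_k$ be the largest value of $\E\Delta(x,H)$ over subgraphs $H$ of $T$ and vertices $x$ of $H$ with $|x|\le r-k$ and at most two neighbors in $H$. Then $1\ge m_0\ge\dots\ge m_r$, and \eqref{eq:rho} gives $\varrho_r(G,e)\le\E[e^{-S^-}-e^{-S^+}]\le2m_r$. Both bounds of the theorem therefore follow by iteration from
\begin{equation}\label{eq:goal}
m_k\le(1-\eps)m_{k-1}+3\eps^2\quad(k\ge1),
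\qquad
m_k\le\tfrac{119}{120}\,m_{k-3}\quad(k\ge3).
\end{equation}

Fix $k\ge1$ and a pair $(x,H)$ attaining $m_k$, and put $K:=H\setminus x$. For the neighbors $y_i$ of $x$ in $H$, set $a_i:=e^{-\B^-(y_i,K)}$, $b_i:=e^{-\B^+(y_i,K)}$ and $\Delta_i:=a_i-b_i$. These variables are jointly independent of the weights at $x$, and $\E\Delta_i\le m_{k-1}$. For constants $\beta_i\in[0,\infty]$ and $t\in(0,1)$, the variable $\exp(-\max_i(w_{xy_i}-\beta_i)_+)$ exceeds $t$ with probability $\prod_i(1-te^{-\beta_i})$. So \eqref{eq:sandwich} yields
\[
m_k\le\E\int_0^1\Big(\prod_i(1-tb_i)-\prod_i(1-ta_i)\Big)\,dt.
\]
If $x$ has fewer than two neighbors, then $m_k\le m_{k-1}/2$ and \eqref{eq:goal} holds. Otherwise, label the neighbors so that $\E\Delta_1\ge\E\Delta_2$. Then
\[
m_k\le\E\big[\tfrac12(\Delta_1+\Delta_2)-\tfrac13(a_1a_2-b_1b_2)\big]
\le\E\Delta_1-\tfrac13\E[\Delta_1a_2].
\]
Let $U:=\exp(-\max_z w_{y_2z})$, where $z$ runs over the at most two neighbors of $y_2$ in $K$. Taking $A=\emptyset$ in \eqref{eq:rec} gives $a_2\ge U\ge3\eps-(3\eps-U)_+$. Also $\prob(U<t)\le2t$ for all $t>0$, whence $\E(3\eps-U)_+\le9\eps^2$. Consequently,
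\begin{equation}\label{eq:Z}
m_k\le(1-\eps)m_{k-1}+3\eps^2\,\E Z
\qquad\text{whenever $Z\ge\Delta_1$ and $Z$ is independent of $U$.}
\end{equation}
The choice $Z=1$ gives the first inequality in \eqref{eq:goal}, which is the recursion found in \cite{LS}.

For the second inequality, let $k\ge3$. We choose a better $Z$ that still ignores the weights at $y_2$. For a vertex $z$ of a subgraph $J$ with $|z|<r$, put $\omega(z,J):=\B^+(z,J)-\B^-(z,J)$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:omega}
\omega(z,J)\le\sum_{z'}\Big[\big(w_{zz'}-\B^-(z',J\setminus z)\big)_+-\big(w_{zz'}-\B^+(z',J\setminus z)\big)_+\Big],
\end{equation}
where $z'$ runs over the neighbors of $z$ in $J$. The term indexed by $z'$ has mean $\E\Delta(z',J\setminus z)$, because $\E(w_{zz'}-\beta)_+=e^{-\beta}$. If $|z'|<r$, this term is also at most $\omega(z',J\setminus z)$.

Deleting $y_1$ and $y_2$ from $K$ in the two possible orders shows that, for every $A$,
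\[
\B^A(y_1,K)=\B^A(y_1,K\setminus y_2)+\B^A(y_2,K)-\B^A(y_2,K\setminus y_1).
\]
Take the oscillation over $A$ and apply \eqref{eq:omega} to the last two terms. With $z$ again running over the neighbors of $y_2$ in $K$, we get
\[
\Delta_1\le\omega(y_1,K)\le
Z:=\omega(y_1,K\setminus y_2)+\sum_{z}\omega(z,K\setminus y_2)+\sum_{z\ne y_1}\omega(z,K\setminus\{y_1,y_2\}).
\]
This $Z$ depends only on the weights in $K\setminus y_2$, so it is independent of $U$. It has at most five terms. Each concerns a vertex of depth at most $r-k+2$ with at most two neighbors in the relevant graph, and so has mean at most $2m_{k-3}$ by \eqref{eq:omega}. Thus $\E Z\le10m_{k-3}$, and \eqref{eq:Z} with $\eps=1/60$ gives
\[
m_k\le\Big(1-\frac1{60}+\frac{30}{60^2}\Big)m_{k-3}=\frac{119}{120}\,m_{k-3}.
\]
This proves \eqref{eq:goal} and the theorem. \qed

\end{document}
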